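\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\title{On the selection of equilibria in a two state mean field game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the follow the crowd game with $N+1$ players and state space $\{0,1\}$, in which a player jumps at a controlled rate plus a background rate $\eta$. For every $\eta\ge0$ and every horizon, we prove that the Markov perfect equilibrium converges to the entropy solution of the master equation. From a balanced start and beyond a critical horizon, the limit is a mixture of two mean field equilibria, and we compute the weights. This settles the questions left open by Bayraktar and Zhang. We then add to the running cost a multiple of the population mean, which does not alter the mean field equilibria. For $0<\eta<\frac12$, every nonzero multiple and every horizon beyond the critical one, there is an interval of initial distributions from which the game converges to an equilibrium that is not entropic and does not minimize the potential.
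\end{abstract}

\maketitle

\section{Introduction}
Mean field games were proposed by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} as limits of symmetric games with many players. When the master equation has a smooth solution, closed-loop Nash equilibria converge to the mean field equilibrium. This was proved by Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL}, and for finite state spaces by Bayraktar and Cohen \cite{BC} and by Cecchin and Pelino \cite{CP}.

Without monotonicity there may be several equilibria. Limit points are still weak equilibria (see Lacker \cite{La}), and the problem is to tell which ones occur. For potential games, the expected answer is the minimizer of the potential, which in one dimension corresponds to the entropy solution of the master equation. Cecchin, Dai Pra, Fischer and Pelino \cite{CDFP} confirmed this for closed-loop equilibria of a two state game without background jumps. It also holds for vanishing common noise \cite{DF,CDe} and for open-loop equilibria of linear-quadratic games \cite{DF,CDi}. Recently Daudin, Jackson and Seeger \cite{DJS} proved it for open-loop equilibria of submodular potential games of diffusions, from generic initial conditions. They note that the closed-loop case seems to need other ideas.

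In this paper we study the follow the crowd game of Hajek and Livesay \cite{HL}, which has a background jump rate $\eta\geq0$. Its mean field equilibria are not unique when $\eta<\frac12$ and the horizon $T$ exceeds a critical value $T_c$. Bayraktar and Zhang \cite{BZ} constructed the entropy solution and showed that it is selected when $\eta=0$ and the initial fraction of players in each state is not $\frac12$. They left open the range $0<\eta<\frac12$, in which the population can cross the shock, and the balanced start. We solve both problems. For all $\eta$ and $T$ the value functions converge at rate $1/N$ away from the shock (Theorem~\ref{thm:value}), and we find the limit of the population from every sequence of initial states (Theorems~\ref{thm:value} and~\ref{thm:balanced}). For $T>T_c$, a lead of a single player already biases the limit, by an explicit amount. As a consequence, one inclusion in the conjecture of \cite{HL} on stable fixed points is true and the other is false (Corollary~\ref{cor:HL}).

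One would like to conclude that closed-loop equilibria of two state games always select the entropy solution. We show that this is false. Add to the cost of both states the same multiple of the population mean. The mean field equilibria, the conservation law and the potential stay the same. Nevertheless, for $0<\eta<\frac12$, any nonzero multiple and any $T>T_c$, the selected equilibrium changes on an interval of initial conditions (Theorem~\ref{thm:wrong}). The game is submodular and potential, so the selection principle of \cite{DJS} does not carry over to closed-loop equilibria of finite state games.

Our main tool is a comparison with a fictitious player who has no influence on the others. That one player has little influence on average also underlies the limit theorems of \cite{La,HL}. Here we use a quantitative form of this fact to transfer monotonicity properties to the Nash system. The passage from a majority rule to convergence follows the plan of \cite{CDFP,BZ}. We also use the half-relaxed limits of Barles and Perthame \cite{BP}, and monotone iteration as in \cite{DFFN}. Our selection probabilities form a discrete shock profile in the sense of Jennings \cite{Je}. The failure of the entropy selection is analogous to the wrong shock speeds of nonconservative schemes studied by Hou and LeFloch \cite{HLF}.

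The paper is organized as follows. Section~\ref{sec:model} sets up the game, and Section~\ref{sec:ME} collects the facts that we need on the entropy solution. The fictitious player is introduced in Section~\ref{sec:ghost}. Section~\ref{sec:sel} treats the follow the crowd game, and Section~\ref{sec:wrong} treats the modified cost.

\section{Two state mean field games}\label{sec:model}
There are $M=N+1$ players with states $Z_j(s)\in\{0,1\}$, $0\le s\le T$. Player $j$ chooses a feedback control $\alpha^j(s,\mathbf Z(s))\ge0$, leaves the current state at rate $\alpha^j+\eta$, and minimizes
\[
\E\int_0^T \Big(f(Z_j(s),\theta^j(s))+\tfrac12\alpha^j(s,\mathbf Z(s))^2\Big)ds,\qquad f(i,\theta)=|1-\theta-i|-\kappa(2\theta-1).
\]
Here $\theta^j$ is the fraction of the other players in state $0$, and $\kappa\in\mathbb R$. The game of \cite{HL,BZ} is the case $\kappa=0$. We write $t=T-s$ for the remaining time, and a dot is a derivative in $t$. The constants $C,c>0$ may change from line to line and never depend on $N$.

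Let $V_i(t,n)$ be the value of a player in state $i$ when $n$ of the others are in state $0$. Set
\[
Y^N_n=V_1(n)-V_0(n),\qquad p_k=\eta+(Y^N_k)_+,\qquad q_k=\eta+(Y^N_{k-1})_-,
\]
and $\ell_1(y)=-\frac12y_+^2-\eta y$, $\ell_0(y)=-\frac12y_-^2+\eta y$. The unique Markov perfect equilibrium (see \cite{GMS} and \cite[Section II]{HL}) is given by the solution of
\begin{equation}\label{HJB}\tag{HJB}
\begin{cases}
\dot V_i(n)=f(i,\frac nN)+\ell_i(Y^N_n)+L^iV_i(n),\qquad V_i(0,n)=0,\\
L^i\phi(n)=(N-n)p_{n+1-i}\big(\phi(n+1)-\phi(n)\big)+nq_{n+1-i}\big(\phi(n-1)-\phi(n)\big).
\end{cases}
\end{equation}
Terms with a zero prefactor are omitted throughout. Since $V_i$ is a value function, $|V_i|\le t\sup|f|$, so all the rates $p_k,q_k$ are at most $C$. The system does not depend on $T$, and we solve it on $[0,T+1]$.

In equilibrium, the number $K_s$ of players in state $0$ is a birth and death chain with generator
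\[
L\phi_k=(M-k)p_k(\phi_{k+1}-\phi_k)+kq_k(\phi_{k-1}-\phi_k),\qquad 0\le k\le M .
\]
We say that the chain has \emph{horizon} $t$ if at time $s$ it uses the rates at $t-s$. For stopping times $\tau\le t$, Dynkin's formula reads
\begin{equation}\label{dynkin}
\phi(t,K_0)=\E\Big[\phi(t-\tau,K_\tau)+\int_0^\tau(\partial_t-L)\phi\,(t-s,K_s)\,ds\Big].
\end{equation}
Initial states are deterministic; random ones are handled by conditioning. Two chains with the same horizon can be coupled so that they stay ordered. Put
\[
h=2/M,\qquad z_k=kh-1,\qquad \xi_n=2n/N-1,\qquad X_s=z_{K_s}.
\]
Then $X$ has drift $(1-z_k)p_k-(1+z_k)q_k$, and its martingale part is $O(N^{-1/2})$ in $L^2$, uniformly in time.

For the limit we use $x=2\theta-1$ and the difference $y$ of the values in states $1$ and $0$. Define
\[
b(x,y)=y-x|y|-2\eta x,\qquad g(x,y)=x-\tfrac12y|y|-2\eta y,\qquad H(x,y)=x^2-4\eta xy+y^2-xy|y|,
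\]
so that $\partial_yH=2b$ and $\partial_xH=2g$. For $|x|\le1$, the function $b$ is nondecreasing in $y$. The mean field game system is
\begin{equation}\label{MFG}\tag{MFG}
\frac{dx}{ds}=b(x,y),\qquad -\frac{dy}{ds}=g(x,y),\qquad x(0)=\bar x,\quad y(T)=0 .
\end{equation}
Its solutions are the fixed points of the best response map $\T_{\bar x}$ on $C([0,T];[-1,1])$, which takes a path $x$, solves the second equation for $y$, and then solves the first one. The master equation is
\begin{equation}\label{ME}\tag{ME}
\partial_tU_i=f\big(i,\tfrac{1+x}2\big)+\ell_i(Y)+b(x,Y)\,\partial_xU_i,\qquad Y=U_1-U_0,\qquad U_i(0,\cdot)=0,
\end{equation}
and it implies the conservation law
\begin{equation}\label{claw}
\partial_tY=\tfrac12\partial_x\big[H(x,Y)\big],\qquad Y(0,\cdot)=0.
\end{equation}
Neither \eqref{MFG} nor \eqref{claw} involves $\kappa$.

\section{The master equation}\label{sec:ME}
Let $(x_v,y_v)$ be the characteristic
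\[
\dot x=-b(x,y),\qquad \dot y=g(x,y),\qquad x(0)=v,\quad y(0)=0 .
\]
Along it $H=v^2$. The equilibria starting from $\bar x$ are the paths $x_v(T-\cdot)$ with $x_v(T)=\bar x$. The linearization at $v=0$ is $\dot x_\circ=2\eta x_\circ-y_\circ$, $\dot y_\circ=x_\circ-2\eta y_\circ$, started from $(1,0)$. The function $x_\circ$ first changes sign at
\[
T_c=\frac{\pi-\arccos(2\eta)}{\sqrt{1-4\eta^2}}\quad\text{if }\eta<\tfrac12 .
\]
For $\eta\ge\frac12$ it stays positive, and we set $T_c=\infty$. Most of the next lemma is contained in \cite{HL,BZ}. We give a short proof because we need strict inequalities.

\begin{lemma}\label{lem:char}
\begin{enumerate}[(i)]
\item For $v>0$ we have $\partial_vx_v>0$ and $\partial_vy_v\ge0$, up to and including the first zero of $x_v$.
\item For $t\geq0$ and $x\in(0,1]$ there is exactly one $v=v(t,x)$ such that $x_v>0$ on $[0,t]$ and $x_v(t)=x$. The function $v(t,x)$ is smooth, and it extends continuously to $x=0$.
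\item The limit $v_*(t)=v(t,0+)$ is positive if and only if $t>T_c$. For $v>0$, the function $x_v$ has a zero in $[0,t]$ if and only if $v\le v_*(t)$, and its first zero is $t$ if and only if $v=v_*(t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v>0$. Up to the first zero of $x_v$ we have $y_v>0$ for $t>0$, so the system is polynomial, and $\dot x_v=-y_v<0$ at that zero. With primes for derivatives in $v$,
\[
\dot y'=x'-(y+2\eta)y',\qquad \frac d{dt}(yx'-xy')=\tfrac12y^2x'+xyy',\qquad \frac d{dt}(xy_\circ-yx_\circ)=\tfrac12y^2x_\circ+xyy_\circ .
\]
As long as $x'>0$, we get $y'>0$ and then $yx'-xy'>0$. Since $yx'-xy'\le0$ at a first zero of $x'$, this proves (i). In the same way, the third identity shows that $x_v$ has no zero in $[0,T_c]$. If $t>T_c$, then $x_v$ has a zero in $[0,t)$ for small $v$, because $x_v/v\to x_\circ$.

Stop $x_v$ when it reaches $0$ or $2$. Both levels are crossed transversally, and $x_v$ cannot decrease while $x_v\ge1$. The stopped value at time $t$ is thus a continuous function of $v\in[0,1]$. It equals $0$ at $v=0$, is at least $1$ at $v=1$, and has a positive derivative wherever it lies in $(0,2)$. Hence it vanishes exactly on an interval $[0,v_*(t)]$ and takes each value in $(0,1]$ once. The implicit function theorem gives smoothness.

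If $t$ is the first zero of $x_v$, then (i) and transversality show that slightly larger parameters have no zero in $[0,t]$, so $v=v_*(t)$. Finally, let $(t_l,x_l)\to(t,0)$ and $v(t_l,x_l)\to v$. Either $v>0$ and $t$ is the first zero of $x_v$, or $v=0$ and $t\le T_c$. In both cases $v=v_*(t)$.
\end{proof}

Extend $v(t,x)$ to an odd function of $x\ne0$, and set
\[
Y(t,x)=y_v(t),\qquad U_i(t,x)=\int_0^t\Big(f\big(i,\tfrac{1+x_v(r)}2\big)+\ell_i(y_v(r))\Big)dr,\qquad v=v(t,x).
\]
These functions are smooth for $x\neq0$ and solve \eqref{ME} there. The function $Y$ is odd and nondecreasing in $x$, and $Y(t,0\pm)=\pm v_*(t)$ because $H$ is conserved. It is the entropy solution of \eqref{claw} found in \cite[Section 4]{BZ}. We call $x_{v(T,\bar x)}(T-\cdot)$ the \emph{entropy equilibrium}; it never changes sign.

For $T>T_c$, the map $v\mapsto x_v(T)$ has a smooth inverse $v^+$ with $v^+(0)=v_*(T)$, defined near $0$. For $\bar x>0$ we have $v^+(\bar x)=v(T,\bar x)$. For $\bar x<0$, the equilibrium $x_{v^+(\bar x)}(T-\cdot)$ starts negative and ends positive, so the initial minority wins.

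We call a fixed point of $\T_{\bar x}$ \emph{stable} if the iterates of every path in some uniform neighborhood converge to it.

\begin{lemma}\label{lem:order}
\begin{enumerate}[(i)]
\item If $\bar x>0$, every solution of \eqref{MFG} other than the entropy equilibrium has $y(0)<Y(T,\bar x)$.
\item Suppose $\bar x=x_v(T)\in(-1,1)$, and that on some neighborhood of $v$ the maps $\tilde v\mapsto x_{\tilde v}(t)$, $t\le T$, are strictly increasing. Then $x_v(T-\cdot)$ is stable.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $\T_{\bar x}$ preserves the pointwise order, increases with $\bar x$, is continuous, and has equi-Lipschitz range. The iterates of the constant $1$ therefore decrease to the largest fixed point. For $\bar x>0$ this fixed point dominates the entropy equilibrium, so it is positive, and the two coincide by Lemma~\ref{lem:char}. As $y$ depends monotonically on $x$, and $(x(0),y(0))$ determines a solution, (i) follows.

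For (ii), take $v_1<v<v_2$ close to $v$. The order interval between $x_{v_1}(T-\cdot)$ and $x_{v_2}(T-\cdot)$ is a neighborhood of $x_v(T-\cdot)$, and it is invariant because $x_{v_1}(T)<\bar x<x_{v_2}(T)$. The iterates of its endpoints converge monotonically to fixed points. A fixed point in the interval is $x_{\tilde v}(T-\cdot)$ with $\tilde v\in[v_1,v_2]$ and $x_{\tilde v}(T)=\bar x$, so $\tilde v=v$.
\end{proof}

\begin{remark}\label{rem:pot}
For every $\kappa$ we have $f(0,\theta)-f(1,\theta)=\frac{d}{d\theta}[\theta(1-\theta)]$. The game is thus potential, and \eqref{MFG} is the Pontryagin system for minimizing
\[
\int_0^T\big(\theta(1-\theta)+\tfrac12\theta a_0^2+\tfrac12(1-\theta)a_1^2\big)ds,\qquad \frac{d\theta}{ds}=(1-\theta)(a_1+\eta)-\theta(a_0+\eta),\quad a_0,a_1\ge0 .
\]
For $0<|\bar x|<1$ the only minimizer is the entropy equilibrium. Indeed, if $x$ is a minimizer, then by symmetry so is $\operatorname{sign}(\bar x)|x|$, and both solve \eqref{MFG}. At a zero of $x$ this forces $y=0$, and hence $x\equiv0$.
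\end{remark}

\section{A player without influence}\label{sec:ghost}
In this section $\eta>0$, $\kappa$ is arbitrary, and $\eps_N=\sqrt{\log N/N}$. We write $|\nabla\phi|_k$ for the sum of $|\phi_l-\phi_k|$ over the neighbors $l$ of $k$ in $\{0,\dots,M\}$.

\begin{lemma}\label{lem:grad}
Suppose that $\phi$ and $(\partial_t-L)\phi$ are bounded uniformly in $N$. Then, uniformly in the horizon $t\le T+1$ and in $K_0$,
\[
\E\int_0^t\Big(|\nabla\phi|(t-s,K_s)+1_{\{K_s\in\{0,M\}\}}\Big)ds\le C\eps_N .
\]
\end{lemma}
\begin{proof}
Let $\Gamma_k=(M-k)p_k(\phi_{k+1}-\phi_k)^2+kq_k(\phi_{k-1}-\phi_k)^2$. Then $\Gamma=2\phi(\partial_t-L)\phi-(\partial_t-L)\phi^2$, and \eqref{dynkin} gives $\E\int_0^t\Gamma\,ds\le C$. With $d(k)=1+\min(k,M-k)$ we have $|\nabla\phi|^2\le C\Gamma/d$, since $p_k,q_k\ge\eta$. By the Cauchy--Schwarz inequality, it suffices to show that $\E\int_0^td(K_s)^{-1}ds\le C\eps_N^2$.

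Construct the players from independent Poisson clocks. Each player has a clock of rate $\eta$, which always causes a jump, and a clock of rate $C$, which may cause one. Fix $i\in\{0,1\}$. With probability at least $cs$, on $[0,s]$ the second clock does not ring and the first rings the number of times ($0$ or $1$) that puts the player in state $i$. These events are independent across players. So $K_s$ and $M-K_s$ each dominate a binomial variable with parameters $M$ and $cs$. This yields $\E\, d(K_s)^{-1}\le\min(1,2/(cMs))$, and we integrate in $s$.
\end{proof}

Let $u$ and $S$ be the solutions, with zero initial data, of
\begin{equation}\label{uS}
(\partial_t-L)u_k=g(z_k,u_k),\qquad (\partial_t-L)S_k=\kappa z_k+\tfrac14u_k^2-\tfrac12 .
\end{equation}
They are bounded by the maximum principle. The quantities $-S\mp u/2$ are the values, in states $0$ and $1$, of an extra player who faces the chain $K$ but is not counted in it. Put
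\[
\Delta_k=u_{k+1}-u_k,\qquad \bar u_k=\tfrac12(u_k+u_{k+1}).
\]

\begin{prop}\label{prop:ghost}
The following hold uniformly in $t\le T+1$ and $k$.
\begin{enumerate}[(i)]
\item $V_0(k-1)=-S_k-\frac12u_k+O(\eps_N)$ and $V_1(k)=-S_k+\frac12u_k+O(\eps_N)$. In particular,
\begin{equation}\label{key}
Y^N_k=\bar u_k+(S_{k+1}-S_k)+O(\eps_N).
\end{equation}
\item $\Delta_k\ge0$ and $|S_{k+1}-S_k|\le C\Delta_k$.
\item If $\kappa=0$, then $u_{M-k}=-u_k$, and $S_{k+1}\ge S_k$ for $k\ge N/2$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Put $A_k=V_0(k-1)$ for $k\ge1$ and $B_k=V_1(k)$ for $k\le N$. Define the missing entries $A_0$ and $B_M$ by $\dot A_0=LA_0$ and $\dot B_M=LB_M$, with zero initial data; they are bounded as well. By \eqref{HJB},
\begin{align*}
(\partial_t-L)A_k&=f(0,\tfrac{k-1}N)+\ell_0(Y^N_{k-1})-q_k(A_{k-1}-A_k),&&k\ge1,\\
(\partial_t-L)B_k&=f(1,\tfrac kN)+\ell_1(Y^N_k)-p_k(B_{k+1}-B_k),&&k\le N.
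\end{align*}
So Lemma~\ref{lem:grad} applies to $A$ and $B$. With $D=B-A$, we have $Y^N_k=D_k-(A_{k+1}-A_k)$ and $Y^N_{k-1}=D_k+(B_{k-1}-B_k)$. Therefore
\[
(\partial_t-L)D=g(z,D)+R,\qquad (\partial_t-L)\tfrac{A+B}2=\tfrac12-\kappa z-\tfrac14D^2+\tilde R,
\]
where $|R|+|\tilde R|\le C(N^{-1}+|\nabla A|+|\nabla B|+1_{\{k\in\{0,M\}\}})$. By \eqref{dynkin} and Lemma~\ref{lem:grad},
\[
\max_k|D_k-u_k|(t)\le C\int_0^t\max_k|D_k-u_k|(r)\,dr+C\eps_N .
\]
Gronwall's inequality gives $D=u+O(\eps_N)$. Another use of \eqref{dynkin} gives $\frac{A+B}2=-S+O(\eps_N)$.

(ii) For any $\phi$, the increments $\sigma_k=\phi_{k+1}-\phi_k$ satisfy
\begin{equation}\label{incr}
L\phi_{k+1}-L\phi_k=(N-k)p_{k+1}\sigma_{k+1}+kq_k\sigma_{k-1}-\big((M-k)p_k+(k+1)q_{k+1}\big)\sigma_k .
\end{equation}
The off-diagonal coefficients are nonnegative, and a linear system of this kind with a nonnegative source preserves nonnegativity. For $u$, the source is $h$ and the nonlinear part of $g$ only changes the diagonal. Hence $\Delta_k\ge0$. Likewise, $\phi$ is nondecreasing in $k$ whenever $\phi(0)=0$ and $(\partial_t-L)\phi$ is nondecreasing in $k$. By \eqref{uS}, this applies to $\phi=\Lambda e^{\Lambda t}u\pm S$ for a large constant $\Lambda$.

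(iii) Exchanging the two states gives $V_0(n)=V_1(N-n)$ and $p_k=q_{M-k}$. So $u_{M-k}=-u_k$, and the increments of $S$ satisfy $\sigma_{N-k}=-\sigma_k$. By this symmetry, \eqref{incr} closes on $\{k>N/2\}$, with a change of one diagonal entry at most. The source $\frac14(u_{k+1}^2-u_k^2)$ is nonnegative there.
\end{proof}

In \eqref{key}, the term $S_{k+1}-S_k$ is what a player gains by shifting the population. It can be of order one inside a shock.

\section{The $N+1$-player game and the selection of equilibrium}\label{sec:sel}
In this section $\kappa=0$ and $\eta\ge0$, so $Y^N_{N-n}=-Y^N_n$. We first show that a player who agrees with the majority makes no effort to move. For $\eta=0$ this is due to \cite{BZ}.

\begin{prop}\label{prop:maj}
For $N$ large enough, $Y^N_n(t)>0$ whenever $n>N/2$ and $0<t\le T+1$.
\end{prop}
\begin{proof}
Let $W_n=V_0(n)-V_0(n+1)$. The claim holds for small $t$, since $\dot Y^N_n(0)=\xi_n$. Up to the first time $t_1$ at which it fails, \eqref{HJB} gives, for $n>N/2$,
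\begin{equation}\label{Yeq}
\begin{aligned}
\dot Y^N_n=g(\xi_n,Y^N_n)&+(N-n)(\eta+Y^N_n+W_n)(Y^N_{n+1}-Y^N_n)\\
&+n\eta(Y^N_{n-1}-Y^N_n)-n1_{\{2n=N+1\}}(Y^N_n)^2 .
\end{aligned}
\end{equation}
We claim that $\eta+W_n\ge0$ on $[0,t_1]$ for $N/2<n<N$. If $\eta>0$, then $W_n\ge-C\eps_N$ by Proposition~\ref{prop:ghost}. If $\eta=0$, then
\[
\dot W_n=\tfrac1N-(N-n)Y^N_{n+1}W_n+(N-n-1)Y^N_{n+2}W_{n+1},
\]
so $W_n\ge0$. Now take $n>N/2$ with $Y^N_n(t_1)=0$. We have $Y^N_{n-1}(t_1)\ge0$, by oddness if $n-1\le N/2$. Thus \eqref{Yeq} gives $\dot Y^N_n(t_1)\ge\xi_n>0$, a contradiction.
\end{proof}

\begin{thm}\label{thm:value}
Let $\kappa=0$, $\eta\ge0$ and $T>0$.
\begin{enumerate}[(i)]
\item For every $\rho>0$ there is $C$ such that $|V_i(t,n)-U_i(t,\xi_n)|\le C/N$ for $t\le T$ and $|\xi_n|\ge\rho$.
\item For $\bar x\neq0$, with $C$ locally bounded as a function of $(T,\bar x)$,
\[
\E\sup_{s\le T}\big|X_s-x_{v(T,\bar x)}(T-s)\big|\le C\big(|X_0-\bar x|+N^{-1/2}\big).
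\]
\end{enumerate}
\end{thm}
\begin{proof}
(i) By symmetry we consider $\xi_n>0$, and we may take $N$ large. Let $E_i(t,n)=V_i(t,n)-U_i(t,\xi_n)$. The function $U$ is smooth on $\{x\ge\rho/2\}$. Hence Taylor's formula, \eqref{HJB} and \eqref{ME} give, for $\xi_n\ge\rho$,
\begin{equation}\label{err}
|(\partial_t-L^i)E_i(n)|\le C\Big(N^{-1}+\max_{j,\ |m-n|\le1}|E_j(m)|\Big).
\end{equation}
Take $B>\sup|E_i|$ and
\[
\psi(t,n)=e^{\Lambda t}\Big(N^{-1}+B\exp\big(-\sqrt N(\xi_ne^{-2\eta t}-\rho)\big)\Big).
\]
By Proposition~\ref{prop:maj}, on $\{\xi_n\geq\rho\}$ the death rate of $L^i$ is $n\eta$ and its birth rate is at least $(N-n)\eta$. As $\psi$ decreases in $n$, a second order expansion gives $(\partial_t-L^i)\psi\ge(\Lambda-C)\psi$ there. Also $\psi(t,n\pm1)\le e^2\psi(t,n)$.

We have $|E_i|<\psi$ at $t=0$, and at all times where $\xi_n<\rho$. At a first point where $\pm E_i=\psi$, we would have $(\partial_t-L^i)(\psi\mp E_i)\le0$. This contradicts \eqref{err} when $\Lambda$ is large. So $|E_i|<\psi$, and $\psi\le C/N$ for $\xi_n\ge2\rho e^{2\eta T}$. Since $\rho$ is arbitrary, (i) follows.

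(ii) The entropy equilibrium solves $dx/ds=b(x,Y(T-s,x))$, and it satisfies $|x(s)|\ge2r$ with $r=\frac12|\bar x|e^{-2\eta T}$. In the tube of radius $r$ around it, this vector field is Lipschitz, and by (i) it differs from the drift of $X$ by $O(1/N)$. Let $\mathcal M$ be the martingale part of $X$. Up to the exit time from the tube, Gronwall's inequality bounds $|X-x|$ by $C(|X_0-\bar x|+\sup|\mathcal M|+N^{-1})$. If an exit occurs, this bound is at least $r$. So it holds on $[0,T]$ after multiplying $C$ by $2/r$, and we take expectations.
\end{proof}

We turn to the balanced start. For $T>T_c$, let $\bar v=v_*(T)$ and $x^+(s)=x_{\bar v}(T-s)$. Define $\phi_j$ for $j\in\frac12\mathbb Z$ by $\phi_{-j}=-\phi_j$ and
\[
\phi_0=0,\qquad \phi_{1/2}=\sqrt{\bar v^2+4\eta^2}-2\eta,\qquad \phi_{j+1}=\sqrt{\bar v^2+\eta^2+2\eta\phi_j}-\eta\quad(j\ge0).
\]
Then $\phi_j\to\bar v$ as $j\to\infty$, and we set $\phi_{\pm\infty}=\pm\bar v$. The recursion says that
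\[
F_j(\phi):=\eta(\phi_{j+1}-\phi_j)+\tfrac12\phi_{j+1}^2=\tfrac12\bar v^2\qquad\text{for } j\ge-\tfrac12 .
\]

\begin{thm}\label{thm:balanced}
Let $\kappa=0$ and $\eta\ge0$, and suppose that $X_0\to0$.
\begin{enumerate}[(i)]
\item If $T\le T_c$, then $X\to0$ uniformly in probability.
\item If $T>T_c$ and $K_0-M/2\to j\in\frac12\mathbb Z\cup\{\pm\infty\}$, then the law of $X$ converges to
\[
\frac12\Big(1+\frac{\phi_j}{\bar v}\Big)\delta_{x^+}+\frac12\Big(1-\frac{\phi_j}{\bar v}\Big)\delta_{-x^+}.
\]
\end{enumerate}
In particular, if $T>T_c$ and the initial states are independent and uniform, the limit is $\frac12\delta_{x^+}+\frac12\delta_{-x^+}$.
\end{thm}
\begin{proof}
For (i), place $X$ between chains started near $-\rho$ and $\rho$, apply Theorem~\ref{thm:value}, and let $\rho\to0$, using $v(T,0+)=0$. We prove (ii), for $M$ of a fixed parity. The last assertion then follows by symmetry.

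In Steps 1 and 2 we assume $\eta>0$. Write $\hat u_j=u_{M/2+j}$. For $j>0$ and $k=M/2+j$, Propositions~\ref{prop:ghost} and~\ref{prop:maj} give
\begin{equation}\label{layer}
\begin{gathered}
h\,\partial_t\hat u_j=(1-jh)(\eta+Y^N_k)(\hat u_{j+1}-\hat u_j)-(1+jh)\eta(\hat u_j-\hat u_{j-1})+hg(jh,\hat u_j),\\
Y^N_k\ge\tfrac12(\hat u_j+\hat u_{j+1})-C\eps_N .
\end{gathered}
\end{equation}
By Theorem~\ref{thm:value} and Proposition~\ref{prop:ghost}, $u\to Y$ locally uniformly on $\{x\ne0\}$. For $j\ge0$, let $\underline\phi_j$ and $\overline\phi_j$ be the lower and upper limits of $\hat u_j(t)$ as $N\to\infty$ and $t\to T$. Extend them to odd sequences. They are nondecreasing, and $\overline\phi_j\le\bar v$.

\textbf{Step 1.} We show that $\lim_{j\to\infty}\underline\phi_j=\bar v$. Fix $v_1\in(0,\bar v)$ and $\alpha>0$ with $\eta(e^\alpha-1)<v_1$. Let $\Phi(a)=v_1/(1+e^{-\alpha a})$, $D^\pm(a)=|\Phi(a\pm1)-\Phi(a)|$ and $\beta=\Phi/v_1$. By convexity in $\beta$,
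\[
\frac{D^-}{D^+}=\frac{1-\beta+\beta e^\alpha}{(1-\beta)e^\alpha+\beta}\le(1-\beta)e^{-\alpha}+\beta e^\alpha .
\]
Consequently $(\eta+\Phi)D^+-\eta D^-\ge c_0D^+$ for some $c_0>0$. Moreover $D^-\le e^\alpha D^+$ and $\Phi'\le e^\alpha D^+$.

Let $\sigma=c_0e^{-\alpha}/2$ and $C_1>\sup|g(z_k,u_k)|$. For small $\delta>0$, put $\rho=\sigma\delta$ and $t_1=T-\delta$, and choose $J$ with $\Phi(-J)<\delta$. On $[T-\delta,T+\delta]$ define
\[
\psi_j(t)=\Phi(j-\zeta(t))-\delta-C_1(t-t_1),\qquad \zeta(t)=J+1+h^{-1}\big(\rho/2-\sigma(t-t_1)\big)_+ .
\]
For $jh\ge\rho/2$ and large $N$ we have $\psi_j<v_1<\hat u_j$. For $0\le j\le1$, and for $t=t_1$ and $0\le jh<\rho/2$, we have $\psi_j<0\le\hat u_j$. At a first point where $\psi_j=\hat u_j$, we would thus have $j>1$, $jh<\rho/2$ and $\hat u_{j\pm1}\ge\psi_{j\pm1}$. Then \eqref{layer} gives
\[
h\,\partial_t\hat u_j>\big(c_0-C(\delta+\eps_N)\big)D^+-hC_1\ge\sigma\Phi'-hC_1\ge h\,\partial_t^-\psi_j ,
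\]
which is impossible. So $\hat u_j\ge\psi_j$ for $j\geq0$. Since $\zeta=J+1$ for $t\ge T-\delta/2$, we get $\lim_j\underline\phi_j\ge v_1-\delta-C_1\delta$. Let $\delta\to0$ and $v_1\to\bar v$.

\textbf{Step 2.} We show that $\underline\phi_j\ge\phi_j$ for $j\geq0$. Fix $j>0$ and take $(N_l,s_l)$ realizing the lower limit. Let $t_l$ minimize $\hat u_j(t)+N_l(t-s_l)^2$. Then $|t_l-s_l|\le CN_l^{-1/2}$, $\hat u_j(t_l)\to\underline\phi_j$, and $h\,\partial_t\hat u_j(t_l)\to0$. Passing to the limit in \eqref{layer},
\[
0\ge\eta(\underline\phi_{j+1}-2\underline\phi_j+\underline\phi_{j-1})+\tfrac12(\underline\phi_{j+1}^2-\underline\phi_j^2)=F_j(\underline\phi)-F_{j-1}(\underline\phi).
\]
For $j=\frac12$ we used $\hat u_{-1/2}=-\hat u_{1/2}$. By Step 1, $F_j(\underline\phi)\to\frac12\bar v^2$, so $F_j(\underline\phi)\ge\frac12\bar v^2$ for all $j\ge-\frac12$. Induction on $j$ gives the claim.

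\textbf{Step 3.} Let $m_N(t)=\min_{M/2\le k\le N}Y^N_k(t)$ and let $T_N\to T$. We show that, for any $\eta\ge0$ and all small $s$,
\begin{equation}\label{escape}
\liminf_{N\to\infty}\int_{T_N-s}^{T_N}m_N(t)\,dt\ge cs .
\end{equation}
If $\eta>0$, then $Y^N_k\ge\frac12u_{k+1}-C\eps_N$ for $k\ge M/2$, and Step 2 gives $m_N\ge\phi_1/3$ near $t=T$.

Let $\eta=0$, and let $n_0$ be the first integer above $N/2$. Recall that $W_n\ge0$. By \eqref{Yeq}, the increments $Y^N_{n+1}-Y^N_n$, $n\ge n_0$, solve a linear system with nonnegative off-diagonal coefficients and a nonnegative source. So $Y^N_n$ is nondecreasing in $n\geq n_0$, and $m_N\ge Y^N_{n_0}$. Next, \eqref{Yeq} gives $\dot Y^N_n\ge\xi_n-2(Y^N_n)^2/\xi_n$, whence $Y^N_n\ge\frac12\min(t,1)\xi_n$. It also gives
\[
\frac d{dt}\log Y^N_n\ge(N-n)(Y^N_{n+1}-Y^N_n)-N1_{\{n=n_0\}}Y^N_n-C .
\]
Take $n_1$ with $\xi_{n_1}\to\rho\in(0,\frac12)$ and sum over $n_0\le n<n_1$:
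\[
\frac d{dt}\,\frac1N\sum_n\log Y^N_n\ge\tfrac14Y^N_{n_1}-\tfrac54Y^N_{n_0}-C\rho .
\]
For $t\ge T_c$ we have $\frac1N\sum_n|\log Y^N_n|\le C\rho\log(1/\rho)+o(1)$, and $Y^N_{n_1}(t)\to Y(t,\rho)\ge v_*(t)$. Integrate in $t$, let $N\to\infty$, and then let $\rho\to0$. This gives \eqref{escape}.

\textbf{Step 4.} Consider any chain with horizon $T_N\to T$ and $X_0\to0$. By Proposition~\ref{prop:maj} and symmetry, the drift of $|X|$ is at least $(1-|X|)m_N-2\eta|X|$. Fix a small $s_0$. With probability tending to one, $|X_s|\le Cs_0$ on $[0,s_0]$, and then $|X_{s_0}|\ge cs_0$ by \eqref{escape}. After time $s_0$, Theorem~\ref{thm:value}(ii) applies. Letting $s_0\to0$ and using the continuity of $v$ at $(T,0+)$, we obtain
\begin{equation}\label{dich}
\min_{\pm}\ \sup_s\big|X_s\mp x_{\bar v}(T_N-s)\big|\to0\quad\text{in probability}.
\end{equation}

\textbf{Step 5.} It remains to find the probability $\pi_N$ of following $x^+$. If $\eta=0$, then $q_k=0$ for $k>M/2$. So $\pi_N\to1$ for $j>0$, and symmetry settles $j\le0$. This agrees with $\phi_j=\bar v\operatorname{sign}j$.

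Let $\eta>0$. By \eqref{dynkin}, \eqref{uS} and \eqref{dich}, for any $T_N\to T$ and $X_0\to0$,
\[
S(T_N,K_0)\to\int_0^T\big(\tfrac14y_{\bar v}^2-\tfrac12\big)dt,\qquad u(T_N,K_0)=(2\pi_N-1)\bar v+o(1).
\]
The first limit does not depend on $K_0$. By \eqref{key}, the inequality in \eqref{layer} is therefore an equality up to $o(1)$ as $N\to\infty$ and $t\to T$, for each fixed $j$. Repeating Step 2 with maxima, we get $F_j(\overline\phi)\ge F_{j-1}(\overline\phi)$. So $F_j(\overline\phi)\le\frac12\bar v^2$ and $\overline\phi_j\le\phi_j$ for $j\ge0$. Hence $\hat u_j(T)\to\phi_j$, which gives the weights for finite $j$. The cases $j=\pm\infty$ follow because $u$ is nondecreasing in $k$.
\end{proof}

Hajek and Livesay \cite[Conjecture 1]{HL} conjectured that the fluid limits, that is, the deterministic limits of $X$ for some sequence of initial states, are the stable fixed points of the best response map.

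\begin{cor}\label{cor:HL}
Let $\kappa=0$. Every fluid limit with $|\bar x|<1$ is a stable fixed point of $\T_{\bar x}$. If $T>T_c$ and $\bar x<0$ is close to $0$, then $x_{v^+(\bar x)}(T-\cdot)$ is a stable fixed point that is not a fluid limit.
\end{cor}
\begin{proof}
By Theorems~\ref{thm:value} and~\ref{thm:balanced}, a fluid limit is the entropy equilibrium if $\bar x\neq0$. If $\bar x=0$, it is $0$ for $T\le T_c$ and $\pm x^+$ for $T>T_c$. By Lemma~\ref{lem:char}, these paths satisfy the hypothesis of Lemma~\ref{lem:order}(ii). By continuity of $\partial_vx_v$, so does $x_{v^+(\bar x)}(T-\cdot)$ for small $|\bar x|$.
\end{proof}

\section{Selection of a non-entropic equilibrium}\label{sec:wrong}
We now let $\kappa\neq0$. Exchanging the two states changes the sign of $\kappa$, so we may assume $\kappa>0$.

\begin{thm}\label{thm:wrong}
Let $\kappa>0$, $0<\eta<\frac12$ and $T>T_c$. There is $r_0>0$ such that, whenever $X_0\to\bar x\in(-r_0,r_0)$,
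\[
\sup_{s\le T}\big|X_s-x_{v^+(\bar x)}(T-s)\big|\to0\quad\text{in probability},\qquad Y^N_{K_0}(T)\to y_{v^+(\bar x)}(T)>0 .
\]
For $\bar x\in(-r_0,0)$, this limit is not the entropy equilibrium and does not minimize the potential. Moreover $Y(T,\bar x)<0$, so no subsequence of $Y^N$ converges to the entropy solution at $(T,\bar x)$.
\end{thm}

We will show that every limit of $u$ has a shock $\gamma(t)$, that the shock does not start to the right of $0$, and that it cannot reach $0$ from the left.

Regard $u$ as a function of $x\in[-1,1]$ by linear interpolation. It is bounded and nondecreasing in $x$, and $h\sum_k|\dot u_k|\le C$. The sequence is therefore relatively compact in $C([0,T+1];L^1)$. Until the proof of the theorem, we fix a convergent subsequence, with limit $w$. The function $w$ is nondecreasing in $x$, and Lipschitz in $t$ with values in $L^1$.

If $(t_N,z_{k_N})\to(t,x)$ with $|x|<1$, all limit points of $u_{k_N}(t_N)$ lie in $[w(t,x-),w(t,x+)]$. We call $(t,x)$ \emph{regular} if this interval is a point. For each $t$, all but countably many points are regular, and $w$ is jointly continuous at regular points.

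For a chain with horizon $t$, write $\mathsf u_s=u(t-s,K_s)$. By \eqref{key} and Proposition~\ref{prop:ghost}(ii),
\begin{equation}\label{Yu}
|Y^N_k-u_k|+|Y^N_k-u_{k+1}|\le C(\Delta_k+\eps_N).
\end{equation}
Hence Lemma~\ref{lem:grad} for $u$, together with \eqref{uS}, gives
\begin{equation}\label{fbsde}
X_s=X_0+\int_0^sb(X_r,\mathsf u_r)\,dr+R_s,\quad \E\sup_s|R_s|\le C\eps_N,\qquad \mathsf u_s=\E\Big[\int_s^tg(X_r,\mathsf u_r)\,dr\,\Big|\,\mathcal F_s\Big].
\end{equation}

\begin{lemma}\label{lem:reg}
For each regular point $(t,x)$ there is $v=v^w(t,x)$ with $(x_v(t),y_v(t))=(x,w(t,x))$ and the following property. For chains with horizon $t_N\to t$ and $X_0\to x$,
\[
\E\sup_s|X_s-x_v(t_N-s)|\to0,\qquad \sup_s\E|\mathsf u_s-y_v(t_N-s)|\to0 .
\]
If $(t,\tilde x)$ is regular, $\tilde x>x$ and $\tilde v=v^w(t,\tilde x)$, then $x_{\tilde v}>x_v$ on $[0,t]$.
\end{lemma}
\begin{proof}
Let $X$ and $\tilde X$ be independent chains with horizon $t_N$, started near arbitrary points $x<\tilde x$. While $X\le\tilde X$, we have $\mathsf u\le\tilde{\mathsf u}$, and so $b(\tilde X,\tilde{\mathsf u})-b(X,\mathsf u)\ge-C(\tilde X-X)$. By \eqref{fbsde} and Gronwall's inequality, with probability tending to one,
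\begin{equation}\label{sep}
\tilde X_s-X_s\ge c(\tilde x-x)\qquad\text{for all }s .
\end{equation}
Also $g(\tilde X,\tilde{\mathsf u})-g(X,\mathsf u)=\tilde X-X-a(\tilde{\mathsf u}-\mathsf u)$ for an adapted process $a$ with values in $[0,C]$. Therefore
\[
\tilde{\mathsf u}_0-\mathsf u_0=\E\int_0^{t_N}e^{-\int_0^sa_rdr}(\tilde X_s-X_s)\,ds\ge c\,\E\int_0^{t_N}|\tilde X_s-X_s|\,ds-o(1).
\]
Now let $(t,x)$ be regular. Compare two independent copies of $X$ with $\tilde X$, and let $\tilde x\downarrow x$ after $N\to\infty$. This shows that $\E\int|X_s-\E X_s|\,ds\to0$. By \eqref{fbsde}, $X$ is within $\sup|R|$ of a $C$-Lipschitz path. So along a subsequence $X$ converges uniformly to a deterministic path $x(\cdot)$.

Let $y(s)=\int_s^tg(x(r),y(r))\,dr$. Gronwall's inequality in \eqref{fbsde} gives $\sup_s\E|\mathsf u_s-y(s)|\to0$, and then $dx/ds=b(x,y)$. The initial value $(x,w(t,x))$ determines this solution, so no further subsequence is needed. The last assertion follows from \eqref{sep}.
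\end{proof}

In particular, $v^w$ is continuous on the set of regular points, and strictly increasing in $x$.

\begin{lemma}\label{lem:shock}
\begin{enumerate}[(i)]
\item Let $(t,x)$ be regular with $x\ne0$. Either $v^w$ has the sign of $x$ and $w=Y$, or $v^w$ has the opposite sign, $|v^w|\le v_*(t)$ and $x(Y-w)>0$.
\item There is a continuous function $\gamma$ on $(T_c,T+1]$ such that $v^w(t,x)$ has the sign of $x-\gamma(t)$ at regular points.
\item If $t_0>T_c$, then $|v^w(t,x)|\to v_*(t_0)$ as regular points $(t,x)$ tend to $(t_0,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v=v^w(t,x)>0$; negative $v$ are symmetric. We claim that if $x_v$ has a zero, then $x_v$ is strictly decreasing from its first zero until time $t$. Otherwise there is $t_2\le t$ with $x_v(t_2)<0$ and $\dot x_v(t_2)=0$. Then $y_v(t_2)$ minimizes the convex function $H(x_v(t_2),\cdot)$, so the minimum is $v^2$. A regular point slightly to the left of $x$ has a parameter $\tilde v\in(0,v)$. Since $x_{\tilde v}(0)>0$ and $x_{\tilde v}(t_2)<x_v(t_2)$, the function $x_{\tilde v}$ takes the value $x_v(t_2)$. Hence $\tilde v^2\ge v^2$, a contradiction. Part (i) follows from the claim and Lemmas~\ref{lem:char} and~\ref{lem:order}(i).

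Fix $t_1$ slightly larger than $T_c$, so that $x_\circ(t_1)<0$. The nonlinear terms of $b$ and $g$ have a small Lipschitz constant near the origin. So $(x_v(t_1)-x_{\tilde v}(t_1))/(v-\tilde v)\to x_\circ(t_1)$ as $v,\tilde v\to0$. By the ordering in Lemma~\ref{lem:reg}, applied to two nearby regular points, $|v^w|$ is bounded away from $0$ for $t\ge t_1$. With the continuity and monotonicity of $v^w$, this gives (ii).

In (iii), any limit $v$ of $v^w$ is nonzero and satisfies $x_v(t_0)=0$. By the claim, $x_v$ has no earlier zero. So $|v|=v_*(t_0)$.
\end{proof}

The next two lemmas use the following summation by parts. For smooth $\Phi$ and $k<l$, \eqref{uS} gives
\begin{equation}\label{parts}
\begin{aligned}
\frac d{dt}\,h\!\sum_{m=k+1}^l\!\Phi(u_m)={}&\sum_{m=k}^{l-1}\big[(1-z_m)p_m\Phi'(u_m)-(1+z_{m+1})q_{m+1}\Phi'(u_{m+1})\big]\Delta_m\\
&+h\sum_{m=k+1}^l\Phi'(u_m)g(z_m,u_m)+O(\Delta_k+\Delta_l).
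\end{aligned}
\end{equation}
Note that $p_m-q_{m+1}=Y^N_m$ and $\sum_m\Delta_m\le C$.

\begin{lemma}\label{lem:birth}
There is $\delta>0$ such that $\gamma\le0$ on $(T_c,T_c+\delta]$.
\end{lemma}
\begin{proof}
Recall that $v(t,x)$ is continuous up to $x=0$, where it vanishes for $t\le T_c$. So we can choose $\rho<\min(\kappa,\frac12)$, and then $\delta$, such that for all $t\le T_c+\delta$,
\[
y_{v(t,-\rho)}\ge-4\kappa\eta\ \text{ on }[0,t],\qquad |x_v(t)|<\rho/2\ \text{ whenever }|v|\le v_*(T_c+\delta).
\]
We consider only these times. By Lemma~\ref{lem:shock}(i), $w=Y$ for $|x|>\rho/2$.

The function $G=S-\kappa u$ solves $(\partial_t-L)G=\varphi(u)$, where
\[
\varphi(a)=\tfrac14a^2+\tfrac\kappa2a|a|+2\kappa\eta a-\tfrac12
\]
is nondecreasing on $[-4\kappa\eta,\infty)$. Let $\tilde G$ solve the same problem with the source $\varphi(\max(u,-4\kappa\eta))$. By \eqref{incr}, $\tilde G$ is nondecreasing in $k$. By \eqref{dynkin},
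\[
|G-\tilde G|\le C\,\E\int_0^t(\mathsf u_s+4\kappa\eta)_-\,ds .
\]
The right side is nonincreasing in $K_0$. By Lemma~\ref{lem:reg}, it tends to $0$ uniformly in $t$ when $X_0\to-\rho$. Hence \eqref{key} gives $Y^N_m\ge\bar u_m+\kappa\Delta_m-o(1)$, uniformly for $z_m\ge-\rho$.

For $|z_m|\le\rho$, the function $b(z_m,\cdot)$ has slope at least $\frac12$, and the midpoint rule for its integral over $[u_m,u_{m+1}]$ has an error of at most $\rho\Delta_m^2/4$. Therefore
\[
b(z_m,Y^N_m)\Delta_m\ge\int_{u_m}^{u_{m+1}}b(z_m,a)\,da-o(1)\Delta_m .
\]
Apply \eqref{parts} with $\Phi(a)=a$, $l=M-k$ and $z_k\to-\rho$ from above. The bracket there is $b(z_m,Y^N_m)+O(h)$. Since $\nabla H=2(g,b)$, the sums telescope:
\[
\frac d{dt}\,h\sum_{m=k+1}^lu_m\ge\tfrac12\big(H(z_l,u_l)-H(z_k,u_k)\big)-o(1).
\]
The right side tends to $0$, because $Y$ is odd and $H(-x,-y)=H(x,y)$. Thus $\int_{-\rho}^\rho w(t,x)\,dx\ge0$. If $\gamma(t)>0$, then Lemma~\ref{lem:shock} gives $w<Y$ a.e.\ on $(0,\gamma(t))$ and $w=Y$ a.e.\ elsewhere. The integral would then be negative.
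\end{proof}

\begin{lemma}\label{lem:speed}
If $t_0>T_c$ and $\gamma(t_0)=0$, then $\gamma(t_0-\delta)>0$ for all small $\delta>0$.
\end{lemma}
\begin{proof}
Let $\bar v=v_*(t_0)$. By Lemma~\ref{lem:shock}, near $(t_0,0)$ the function $w$ is close to $\bar v$ on the right of $\gamma$, and close to $-\bar v$ on its left. As $w$ is Lipschitz in $t$ with values in $L^1$, we get $|\gamma(t)|\le C_0|t-t_0|$ near $t_0$. We work in the box $[t_0-2\delta,t_0]\times[-\rho,\rho]$ with $\rho=3C_0\delta$. The letter $\varsigma$ denotes any quantity with $\lim_{\delta\to0}\limsup_{N\to\infty}\sup|\varsigma|=0$.

Choose $k_\pm$ with $z_{k_\pm}\to\pm\rho$. Then $u_{k_\pm}=\pm\bar v+\varsigma$ and $\Delta_{k_\pm}=\varsigma$. By \eqref{dynkin} and Lemma~\ref{lem:reg} at nearby regular points, and by Proposition~\ref{prop:ghost}(ii),
\[
S_{k_\pm}=S_0\pm\lambda\bar v+\varsigma,\qquad S_0=\int_0^{t_0}\big(\tfrac14y_{\bar v}^2-\tfrac12\big)dt,\qquad \lambda=\frac\kappa{\bar v}\int_0^{t_0}x_{\bar v}\,dt>0 .
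\]
So $Q=S-\lambda u-S_0$ is $\varsigma$ at both edges. By Proposition~\ref{prop:ghost}(ii),
\begin{equation}\label{Q}
|Q|\le C(\bar v-|u|)+\varsigma\quad\text{in the box}.
\end{equation}
For $k_-\le k<k_+$, formula \eqref{parts} becomes
\begin{equation}\label{parts2}
\frac d{dt}\,h\!\sum_{m=k+1}^{k_+}\!\Phi(u_m)=\sum_{m=k}^{k_+-1}e_m+O(\Delta_k)+\varsigma,\qquad e_m=\big[p_m\Phi'(u_m)-q_{m+1}\Phi'(u_{m+1})\big]\Delta_m .
\end{equation}

\textbf{Step 1.} We show that $Q=\varsigma$ for $t\in[t_0-\delta,t_0]$, by proving that the chain does not linger in the shock. Take $\Phi(a)=(e^{-\mu\bar v}-e^{-\mu a})/\mu$, and put $\Phi_m=\Phi(u_{m+1})-\Phi(u_m)\geq0$. Since $\Phi$ is concave and $p_m,q_{m+1}\ge\eta$,
\begin{align*}
e_m-Y^N_m\Phi_m&=p_m\big(\Phi'(u_m)\Delta_m-\Phi_m\big)+q_{m+1}\big(\Phi_m-\Phi'(u_{m+1})\Delta_m\big)\\
&\ge\eta\Delta_m\big(\Phi'(u_m)-\Phi'(u_{m+1})\big)=\eta\mu\Delta_m\Phi_m .
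\end{align*}
Fix $\mu$ so that $\eta\mu$ exceeds the constant in \eqref{Yu}. Then $e_m\ge\int_{u_m}^{u_{m+1}}a\Phi'(a)\,da-C\eps_N\Delta_m$.

Let $I_k=h\sum_{m=k+1}^{k_+}\Phi(u_m)$. By \eqref{Yu}, $LI_k=-u_k\Phi(u_k)+O(|\nabla u|_k)+\varsigma$. Since $\Phi(\bar v)=0$, \eqref{parts2} gives
\begin{equation}\label{lyap}
(\partial_t-L)I_k\ge\int_{u_k}^{\bar v}(a-u_k)\Phi'(a)\,da-C|\nabla u|_k-\varsigma .
\end{equation}

Fix $\epsilon\in(0,\bar v)$, and let $\delta$ be small. Start the chain with horizon $t\in[t_0-\delta,t_0]$ at a point of the box where $|u|<\bar v-\epsilon$. Let $\tau$ be the minimum of $\delta$ and the first time at which $|\mathsf u_s|\ge\bar v-\epsilon$. Up to time $\tau$, $X_s$ is within $o(1)$ of $\gamma(t-s)$. On the right of $\gamma$ we have $\Phi(w)=\varsigma$, so $I=\varsigma\delta$ at times $0$ and $\tau$. Before $\tau$, the integral in \eqref{lyap} is at least $c\epsilon^2$. Hence \eqref{dynkin} and Lemma~\ref{lem:grad} give $\epsilon^2\,\E\tau\le\varsigma\delta$, and so $\mathbb P(\tau=\delta)\le\varsigma/\epsilon^2$.

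As $(\partial_t-L)Q$ is bounded, \eqref{dynkin} and \eqref{Q} now yield $|Q|\le C\epsilon+\varsigma/\epsilon^2$ at the starting point. At the other points of the box, this bound follows from \eqref{Q} directly. Since $\epsilon$ is arbitrary, $Q=\varsigma$.

\textbf{Step 2.} By Step 1 and \eqref{key}, $Y^N_m=\bar u_m+\lambda\Delta_m+\varsigma$ for $t\in[t_0-\delta,t_0]$. Now take $\Phi(a)=a+\nu a^2/2$, with $\nu>0$ so small that $\Phi'(u)\ge\frac12$. Then
\[
e_m=Y^N_m\Phi'(\bar u_m)\Delta_m-\tfrac\nu2(p_m+q_{m+1})\Delta_m^2,\qquad \int_{u_m}^{u_{m+1}}a\Phi'(a)\,da=\bar u_m\Phi'(\bar u_m)\Delta_m+\tfrac\nu{12}\Delta_m^3 .
\]
So $e_m$ exceeds this integral by at least $(\lambda/2-C\nu)\Delta_m^2-\varsigma\Delta_m$. Fix $\nu\le\lambda/(2C)$. By \eqref{parts2},
\[
\frac d{dt}\,h\sum_{m=k_-+1}^{k_+}\Phi(u_m)\ge\int_{-\bar v}^{\bar v}a\Phi'(a)\,da-\varsigma=\tfrac23\nu\bar v^3-\varsigma .
\]
On the other hand, the increment of the sum over $[t_0-\delta,t_0]$ is
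\[
\big(\Phi(\bar v)-\Phi(-\bar v)\big)\big(\gamma(t_0-\delta)-\gamma(t_0)\big)+\varsigma\delta=2\bar v\,\gamma(t_0-\delta)+\varsigma\delta .
\]
Hence $\gamma(t_0-\delta)\ge(\frac13\nu\bar v^2-\varsigma)\delta$, which is positive for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wrong}]
For any limit $w$, Lemmas~\ref{lem:birth} and~\ref{lem:speed} show that $\gamma<0$ just after $T_c$. By Lemma~\ref{lem:speed}, $\gamma$ cannot have a first zero later. So $\gamma(T)<0$. By Lemma~\ref{lem:shock}(iii), the point $(T,0)$ is regular and $w(T,0)=v_*(T)$.

We claim that there is $r_0>0$ such that $v^w(T,x)=v^+(x)$ for every limit $w$ and every regular $(T,x)$ with $|x|<r_0$. Otherwise there are limits $w_l$ and regular points $(T,x_l)$, with $x_l\to0$, at which this fails. The set of limits is compact, so we may assume that $w_l$ converges to a limit $w$. Then $w_l(T,x_l)\to v_*(T)$, and hence $v^{w_l}(T,x_l)\to v_*(T)$. By local invertibility, $v^{w_l}(T,x_l)=v^+(x_l)$ for large $l$, a contradiction.

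Thus every limit satisfies $w(T,x)=y_{v^+(x)}(T)$ on $(-r_0,r_0)$, and all these points are regular. We decrease $r_0$ so that this function is positive. By Lemma~\ref{lem:reg} and \eqref{Yu}, the two convergences hold along every convergent subsequence, and hence along the whole sequence. The remaining assertions follow from Section~\ref{sec:ME} and Remark~\ref{rem:pot}.
\end{proof}

\section{Conclusion}
For the follow the crowd game, the Markov perfect equilibria select the entropy solution for all $\eta\ge0$ and all horizons. On the shock, the choice between the two sides is described by the profile $\phi$. This selection relies on the symmetry of the full cost, and it cannot be read off the mean field game system. Inside the shock each player is pivotal, so a cost that depends only on the population affects the speed of the shock.

Theorem~\ref{thm:wrong} does not contradict \cite{DJS,CDi}, which concern open-loop equilibria of diffusions. It uses the fact that a potential determines the running cost only up to a function of the distribution.

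For $\kappa\neq0$ we have found the side to which the shock moves, but not its exact position. We have not treated $\kappa\neq0$ with $\eta=0$, nor closed-loop games of diffusions. These questions remain open.

\end{document}
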